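# A short proof of the Yangian description of the cohomological Hall algebra of a Kleinian resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the minimal resolution of a Kleinian singularity and $C$ its exceptional fibre. Diaconescu, Porta, Sala, Schiffmann and Vasserot identified the equivariant cohomological Hall algebra of sheaves on $X$ supported on $C$ with a completed nonstandard half of the affine Yangian. We give a short proof of their theorem, in every ADE type and for every torus they allow. The central step says that reflection functors induce truncated braid operators. We reduce it by localization to the fundamental class of a Grassmannian, where it becomes the formula for the Weyl element in an irreducible representation of $\mathfrak{sl}_2$.

## Introduction

Modifying a coherent sheaf on a smooth surface along a closed subset defines Hecke operators on the homology of moduli of sheaves. These operators are organized by the cohomological Hall algebra (COHA) of sheaves supported on that subset, and one would like to identify this algebra with a quantum group.

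### Modifications at points and along curves

For modifications at points, the subject begins with Nakajima [Na] and Grojnowski [Gr], and the COHA is computed in [MMSV]. For quivers, the relation with Yangians is developed in [SV1, SV2, YZ1, Ji]. The COHA of sheaves supported on a fixed curve is constructed in [DPSSV1], and was first computed in [DPSSV], for Kleinian resolutions. We know of no other proof of that result. Its extension to Kleinian orbifolds in [SSS] builds on it.

### The main result

Let $G\subset \mathrm{SL}_2(\mathbb C)$ be finite and nontrivial, let $X\to\mathbb C^2/G$ be the minimal resolution, and let $C$ be the exceptional fibre. Let $A\subset\mathrm{GL}_2(\mathbb C)$ be a diagonal torus commuting with $G$. We write $\mathbf{HA}^A_{X,C}$ for the equivariant COHA of sheaves set-theoretically supported on $C$, with the sign twist of §1.2.

Let $\mathfrak g_{\rm f}=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the simple Lie algebra attached to $G$, and let $\mathfrak g_{\rm ell}$ be the universal central extension of $\mathfrak g_{\rm f}[s^{\pm1},t]$. Put
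$$\mathfrak g^+_{\rm ell}=\mathfrak n_+[s^{\pm1},t]\oplus s^{-1}\mathfrak h[s^{-1},t]\oplus K_-,$$
where $K_-$ is the part of the centre of negative degree in $s$. Finally, $\mathbb Y^+_\infty$ is the limit of quotients of the negative half of the affine Yangian defined in [DPSSV] and recalled in §6.

**Theorem A** ([DPSSV, Theorem A]; Theorems 6.3 and 7.1 below).

1. *For trivial $A$, there is an isomorphism of graded topological algebras $\mathbf{HA}_{X,C}\simeq\widehat U(\mathfrak g^+_{\rm ell})$, with the completion described in §7.*
2. *For every $A$, there is an isomorphism of graded topological algebras $\mathbf{HA}^A_{X,C}\simeq\mathbb Y^+_\infty$, and $\mathbb Y^+_\infty$ is a filtered deformation of $\widehat U(\mathfrak g^+_{\rm ell})$ over $H^\bullet_A$.*

The existence of the transition maps and of the product of $\mathbb Y^+_\infty$ is part of what we prove. Remark 6.4 describes the actions of line bundles and of tautological classes. We do not treat the formulas for fundamental classes in [DPSSV, Theorem B].

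### Strategy of proof

The outline is that of [DPSSV]. One exhausts the stack of sheaves by twists of an open substack of the stack of quiver representations, and one factors a twist into reflections. The main difficulty is then the following statement.

**Theorem B** (Theorem 4.1; compare [DPSSV, Part II]). *On the homology of nilpotent representations of the preprojective algebra, the reflection functor at a vertex acts as the truncated braid operator, up to an explicit sign.*

As in [DPSSV], we compare the two maps as homomorphisms of modules over tautological classes. The original argument treats all classes of top degree, using Hall algebras over finite fields, Lusztig's perverse sheaves and characteristic cycles. It reaches the other degrees using quiver varieties, support estimates in the shuffle algebra, a localized coproduct, and the comparison with the Maulik–Okounkov Yangian [SV2].

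Two observations replace all of this. First, the truncated braid operator itself embeds the relevant module in a polynomial ring, so this module is torsion-free. Second, the module is generically generated by a single class, that of a Grassmannian.

The other steps become shorter as well.

- A dimension count computes the homology of the open substacks, without purity theorems for semistable loci (§3).
- We do not identify tensor product by a line bundle with a product of spherical twists. It suffices that the two functors differ by an exact autoequivalence of the category of nilpotent modules (§5).
- One inequality of Euler characteristics replaces the theory of limiting COHAs (Lemma 6.2).

Besides the construction of $\mathbf{HA}^A_{X,C}$, the substantial results we quote are Theorem 1.1 and the facts (M) and (S) of §5.1. All of them are also inputs of the original proof. No result of [DPSSV] is assumed.

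### Structure of the paper

Part I concerns the quiver. In §1 we recall its COHA, which §2 identifies with half of the Yangian. §3 treats open substacks, and §4 proves Theorem B. Part II concerns the surface: §5 treats line bundles, §6 the limit, and §7 the classical limit.

### Notation

Let $Q=(I,\Omega)$ be the McKay quiver, with extending vertex $0$, oriented cyclically in type A. We write $\alpha_i$ for the simple roots, $a_{ij}=(\alpha_i,\alpha_j)$ for the Cartan matrix, $\delta$ for the minimal imaginary root, and $|\mathbf d|=\sum d_i$.

The torus $T=(\mathbb C^*)^2$ scales an arrow $e$ of the double quiver with weight $\varepsilon_e=\varepsilon_1$ if $e\in\Omega$, and $\varepsilon_e=\varepsilon_2$ otherwise. Put $R=H^\bullet_T=\mathbb Q[\varepsilon_1,\varepsilon_2]$ and $\hbar=\varepsilon_1+\varepsilon_2$. We view $A$ as a subtorus of $T$. In types D and E it lies in the diagonal. Put $R_A=H^\bullet_A$, and let $\mathfrak m$ be the augmentation ideal of $R$ or $R_A$. The symbol $H^A$ denotes equivariant Borel–Moore homology with rational coefficients.

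# Part I. Quiver COHAs, affine Yangians and reflections

## 1. The nilpotent COHA of the McKay quiver

In this section we fix conventions and state the known results on the quiver COHA.

### 1.1. The elliptic Lie algebra

The Lie algebra $\mathfrak g_{\rm ell}$ is graded by *weight* in $\mathbb ZI$, with $s$ of weight $\delta$, and by *degree*, with $t$ of degree $1$. By [Ka], its centre is the space of one-forms of $\mathbb Q[s^{\pm1},t]$ modulo exact forms. Thus the centre has dimension one in weight $k\delta$ and degree $\ell\geq 0$, except that it vanishes when $k\neq0$ and $\ell=0$.

Let $\mathfrak n$ be the sum of the weight spaces of negative weight. On a negative half such as $\mathfrak n$, a subscript $\mathbf d\in\mathbb NI$ always means weight $-\mathbf d$. The graded dimension of $\mathfrak n_{\mathbf d}$ is $A_{\mathbf d}(q)/(1-q)$, where $A_{\mathbf d}$ is the Kac polynomial of $Q$. This polynomial is $1$ for real roots, $|I|-1+q$ for imaginary roots, and $0$ otherwise. The weight zero part of $\mathfrak g_{\rm ell}$ has dimension $|I|$ in each degree.

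### 1.2. The Hall product

Let $\Pi$ be the preprojective algebra of $Q$, let $S_i$ be its simple module at $i$, and let $\Lambda=\bigsqcup\Lambda_{\mathbf d}$ be the stack of nilpotent finite-dimensional $\Pi$-modules. Their category is 2-Calabi–Yau, with Euler form $(-,-)$ [SV1, Proposition 3.1].

Put $\mathbf H_{\mathbf d}=H^T(\Lambda_{\mathbf d})$, giving degree $k$ to classes of homological degree $-(\mathbf d,\mathbf d)-2k$. This is a module over the ring
$$\mathbb S_{\mathbf d}=R[z_{i,a}\mid i\in I,\ 1\le a\le d_i]^{\mathfrak S_{\mathbf d}}$$
of tautological classes.

The Hall product on $\mathbf H=\bigoplus\mathbf H_{\mathbf d}$ is $p_*q^!$ on the derived stack of short exact sequences, the right factor being the submodule. It agrees with the product of [SV1]; see [DHS, §9]. As in [DPSSV], we multiply all Hall products of classes $\mathbf d,\mathbf e$ by $(-1)^{\omega(\mathbf d,\mathbf e)}$. Here $\omega$ is the Euler form of an orientation of the finite Dynkin diagram, pulled back along $\mathbb ZI\to\mathbb ZI/\mathbb Z\delta$.

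Set $\zeta_{ii}(u)=(u-\hbar)/u$ and $\eta_{ii}=1$. For $i\ne j$ set
$$\zeta_{ij}(u)=\prod_{e\colon i\to j}(u+\varepsilon_e),\qquad \eta_{ij}=(-1)^{\omega(\alpha_i,\alpha_j)},$$
where $e$ runs over arrows of the double quiver. Our convention is that the space of maps $V_j\to V_i$ given by the arrows has Euler class $\prod_{a,b}\zeta_{ij}(z_{i,a}-z_{j,b})$. Put $\tilde\zeta_{ij}=\eta_{ij}\zeta_{ij}$.

**Theorem 1.1** (Schiffmann–Vasserot, Yang–Zhao).

1. *$\mathbf H$ is even and free over $R$, and $\mathbf H/\mathfrak m\mathbf H$ has the graded dimension of $U(\mathfrak n)$.*
2. *The $R$-algebra $\mathbf H$ is generated by the spaces $\mathbf H_{\alpha_i}=R[z_{i,1}]$.*
3. *Pushforward to the stack of all representations of the double quiver is an $\mathbb S_{\mathbf d}$-linear embedding $\mathbf H_{\mathbf d}\subset\mathbb S_{\mathbf d}$. It transforms the product into*
$$F*F'=\sum_{\text{shuffles}}F(z)F'(z')\prod_{i,j,a,b}\tilde\zeta_{ij}(z_{i,a}-z'_{j,b}).$$

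Part (1) is [SV1, Theorem A], which gives the graded dimension as $\mathrm{Exp}\big(\sum A_{\mathbf d}(q)z^{\mathbf d}/(1-q)\big)$. Part (2) is [SV1, Propositions 5.8 and 5.12]. In (3), injectivity follows by localization from the torsion-freeness proved in [SV1, Proposition 4.6], and the shuffle formula is [YZ1, Theorem 4.3]. By freeness, $H^A(\Lambda)=\mathbf H\otimes_RR_A$.

## 2. The affine Yangian

In this section we identify $\mathbf H$ with half of the affine Yangian and establish three properties of the braid operators.

### 2.1. Definition and triangular decomposition

Put $g^\pm_{ii}(u)=u\mp\hbar$. For $i\neq j$, put $g^+_{ij}(u)=\zeta_{ij}(u)$ and $g^-_{ij}(u)=\zeta_{ij}(u-\hbar)$. Then
$$g_{ij}(u):=\frac{g^+_{ij}(u)}{g^-_{ij}(u)}=\frac{\tilde\zeta_{ij}(u)}{\tilde\zeta_{ji}(-u)}.\tag{2.1}$$
Functions of $u$ are expanded at infinity. The series $\gamma_{ij}=\hbar^{-1}\log g_{ij}$ has coefficients in $R$ and is congruent to $-a_{ij}/u$ modulo $\mathfrak m$.

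For generators $x^\pm_{i,r},h_{i,r}$ with $i\in I$ and $r\ge0$, write
$$h_i(u)=1+\hbar\sum_r h_{i,r}u^{-r-1}=\exp(\hbar\,b_i(u)).$$
For a polynomial $P$, define $x^\pm_{j_1\dots j_n}[P]$ by $R$-linearity from $x^\pm_{j_1\dots j_n}[z_1^{r_1}\cdots z_n^{r_n}]=x^\pm_{j_1,r_1}\cdots x^\pm_{j_n,r_n}$.

**Definition 2.1.** The *affine Yangian* $Y$ is the $R$-algebra on these generators with the relations
$$[h_{i,r},h_{j,s}]=0,\quad[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\quad[b_i(u),x^\pm_j[P]]=\mp x^\pm_j[\gamma_{ij}(u-z_1)P],\tag{Y1}$$
$$x^\pm_{ij}\big[g^\pm_{ij}(z_1-z_2)P(z_1,z_2)\big]=x^\pm_{ji}\big[g^\mp_{ij}(z_2-z_1)P(z_2,z_1)\big],\tag{Y2}$$
$$\sum_{\sigma\in\mathfrak S_m}\mathrm{ad}(x^\pm_{i,r_{\sigma(1)}})\cdots\mathrm{ad}(x^\pm_{i,r_{\sigma(m)}})\,x^\pm_{j,s}=0\qquad(i\ne j,\ m=1-a_{ij}).\tag{Y3}$$

The last relation in (Y1) is the logarithmic form of the usual relation between $h_i(u)$ and $x^\pm_j$. So $Y$ is the two-parameter Yangian used in [DPSSV]; see [Gu, BT] for type A. It is graded by weight and by degree, with $\deg x^\pm_{i,r}=\deg h_{i,r}=r$ and $\deg\varepsilon_k=1$. Let $Y^\pm$ and $Y^0$ be the subalgebras generated by the $x^\pm_{i,r}$ and by the $h_{i,r}$.

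**Proposition 2.2.** *We have $Y=Y^+\otimes Y^0\otimes Y^-$, with $Y^0=R[h_{i,r}]$, and $Y/\mathfrak mY\simeq U(\mathfrak g_{\rm ell})$. The assignment $x^-_{i,r}\mapsto z_{i,1}^r$ defines an isomorphism $Y^-\simeq\mathbf H$.*

Versions of this statement appear in [Gu, GRW, YZ2, DPSSV]. We map $Y$ onto a double of the shuffle algebra, as in [YZ2], and compare dimensions, as in [DPSSV]. No presentation of $\mathfrak n$ is needed, so $A_1^{(1)}$ is not a special case.

*Proof.* **Step 1: a double of $\mathbf H$.** Let $\tilde Y$ be defined by (Y1) alone. The coefficients of the $b_i(u)$ act by commuting derivations that respect the relation for $[x^+,x^-]$. The diamond lemma therefore gives $\tilde Y=\mathbb F^+\otimes R[h_{i,r}]\otimes\mathbb F^-$, with $\mathbb F^\pm$ free on the $x^\pm_{i,r}$.

Let $\mathcal K^-$ be the kernel of the surjection $\Phi\colon\mathbb F^-\to\mathbf H$. Explicitly,
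$$\Phi(x^-_{j_1\dots j_n}[P])=\mathrm{Sym}\Big(P\prod_{a<b}\tilde\zeta_{j_aj_b}(z_a-z_b)\Big),\tag{2.2}$$
where Sym sums over permutations of variables of the same colour. Under $\Phi$, the operator $\mathrm{ad}\,b_i(u)$ becomes multiplication by $\sum_{j,a}\gamma_{ij}(u-z_{j,a})$, so it preserves $\mathcal K^-$.

For $y=x^-_{j_1\dots j_n}[P]$, the relations (Y1) give
$$\hbar\,[x^+_{i,r},y]=\mathrm{Res}_u\,u^rh_i(u)\,\partial_i(u)y,\qquad \partial_i(u)y=\sum_{a:\,j_a=i}x^-_{j_1\dots\widehat{j_a}\dots j_n}\Big[P|_{z_a=u}\prod_{b<a}g_{ij_b}(u-z_b)^{-1}\Big],\tag{2.3}$$
where $\mathrm{Res}_u$ is the coefficient of $u^{-1}$. By (2.1) and (2.2), setting one variable of colour $i$ equal to $u$ in $\Phi(y)$ yields
$$\Phi(\partial_i(u)y)\prod_{j,b}\tilde\zeta_{ij}(u-z_{j,b}).$$
Hence $\partial_i(u)$ preserves $\mathcal K^-$. Since $\mathbf H$ is free, we may cancel $\hbar$ in (2.3), and so $\tilde Y\mathcal K^-$ is a two-sided ideal. So is its image under the anti-involution that exchanges $x^+_{i,r}$ and $x^-_{i,r}$ and fixes $h_{i,r}$. The quotient by both ideals is an algebra
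$$D=\mathbf H^{\rm op}\otimes R[h_{i,r}]\otimes\mathbf H.$$

**Step 2: $D$ is a quotient of $Y$.** Relation (Y2) follows from (2.1). The image of (Y3) under $\Phi$ is a polynomial multiple of $\Phi(\mathrm{ad}(x^-_{i,0})^mx^-_{j,0})$. Note that
$$\Phi\big((x^-_{i,0})^k\big)=k!,\tag{2.4}$$
because the left side is a polynomial of degree zero and can be computed at $\hbar=0$. Put $\psi(z)=\zeta_{ij}(z-z_{j,1})$. Up to a scalar, $\Phi(\mathrm{ad}(x^-_{i,0})^mx^-_{j,0})$ equals
$$\sum_{E\subset\{1,\dots,m\}}(-1)^{m-|E|}\prod_{a\in E,\,b\notin E}\frac{z_a-z_b-\hbar}{z_a-z_b}\prod_{a\in E}\psi(z_a)\prod_{b\notin E}\psi(z_b-\hbar).$$
As for Macdonald's operators [Ma, VI.3], multiplying by the Vandermonde determinant turns this sum into
$$\det\big(\psi(z_a)(z_a-\hbar)^k-\psi(z_a-\hbar)z_a^k\big)_{1\le a\le m,\ 0\le k<m}.$$
This vanishes: $\psi$ has degree $m-1$, and its coefficients give a linear relation among the columns.

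**Step 3: the classical limit.** Modulo $\mathfrak m$, the relations define a Lie algebra $\mathfrak s$, and $Y/\mathfrak mY=U(\mathfrak s)$. Sending $x^\pm_{i,r}$ to $t^r$ times a Chevalley generator defines a surjection $\mathfrak s\to\mathfrak g_{\rm f}[s^{\pm1},t]$. We recall from [MRY] why its kernel is central.

By (Y2), the bracket $[x^\pm_{i,r},x^\pm_{i,r'}]$ depends only on $r+r'$, so it vanishes. Hence the kernel has no nonzero weight in $\mathbb Z\alpha_i$. Together with (Y3), this also shows that the $\mathrm{ad}\,x^\pm_{i,0}$ are locally nilpotent, so the Weyl group permutes the weights of the kernel. All of them lie in $\pm\mathbb NI$.

Suppose that $\beta\notin\mathbb Z\delta$ is a positive weight of the kernel, of minimal height among such weights. Then $(\beta,\alpha_i)>0$ for some $i$, so $s_i\beta$ must be negative. This forces $\beta\in\mathbb N\alpha_i$, a contradiction. The same argument applies to negative weights. So the kernel has its weights in $\mathbb Z\delta$, and it commutes with the generators $x^\pm_{i,r}$.

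As $\mathfrak s$ is perfect, it is a graded quotient of $\mathfrak g_{\rm ell}$. We obtain surjections
$$U(\mathfrak g_{\rm ell})\to Y/\mathfrak mY\to D/\mathfrak mD.$$
The composite is the tensor product of three surjections between triangular factors. By §1.1 and Theorem 1.1(1), these are bijective. Since $D$ is free over $R$, the kernel of $Y\to D$ vanishes modulo $\mathfrak m$. It is zero by the graded Nakayama lemma. ∎

From now on we identify $Y^-$ with $\mathbf H$, and we put $Y_A=Y\otimes_RR_A$. For $j\in I$ and $\ell\ge1$, let $D_{j,\ell}$ be the derivation that sends $x^\pm_{j,r}$ to $\mp x^\pm_{j,r+\ell}$ and kills the other generators. On $Y^-_{\mathbf d}$ it is multiplication by $\sum_az_{j,a}^\ell$.

### 2.2. Truncated braid operators

The operators $\mathrm{ad}\,x^\pm_{i,0}$ are locally nilpotent on $Y$, and the automorphisms
$$T_i=\exp(\mathrm{ad}\,x^+_{i,0})\exp(-\mathrm{ad}\,x^-_{i,0})\exp(\mathrm{ad}\,x^+_{i,0})$$
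satisfy the braid relations [GNW, Ko]. An element $\pi$ of length zero in the extended affine Weyl group is a diagram automorphism, and in type A it is a rotation. It therefore preserves the $\zeta_{ij}$ over $R_A$, and acts on $Y_A$ by permuting the generators. This defines $T_w\in\mathrm{Aut}(Y_A)$ for every $w$ in the extended affine Weyl group.

Let $\mathrm{pr}\colon Y\to Y^-$ be the projection along the right ideal generated by the $x^+_{i,r}$ and $h_{i,r}$. It is right $Y^-$-linear. It kills the elements of positive weight, and the weight zero elements of the augmentation ideal. The *truncated braid operator* is $\overline T_w=\mathrm{pr}\circ T_w|_{Y^-}$.

Let $Y_i$ be the subalgebra generated by the $x^\pm_{i,r},h_{i,r}$ for a fixed $i$. Let $\mathbb I_i$ be its augmentation ideal, and put $\mathbb I_i^\pm=\mathbb I_i\cap Y^\pm$.

**Lemma 2.3.**

1. *$\overline T_w\overline T_{w'}=\overline T_{ww'}$ whenever the lengths add.*
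2. *The kernel of $\overline T_i\colon Y^-\to Y^-$ is $\mathbb I_i^-Y^-$.*
3. *$T_i(b_i(u))\equiv-b_i(u+\hbar)$ modulo $\mathbb I_i^+Y_i\,\mathbb I_i^-$.*

Part (3) is the rank one case of a formula of Friesen–Weekes–Wendlandt [FWW]. We include the argument.

*Proof.* By (2.3), $Y_iY^-$ is a subalgebra, and so it is stable under $T_i$. Thus for $y\in Y^-$,
$$T_iy-\overline T_iy\in\sum_r\big(x^+_{i,r}Y_iY^-+h_{i,r}Y_iY^-\big).\tag{2.5}$$

(1) If $w\alpha_i>0$, then $T_wx^+_{i,r}$ and $T_wh_{i,r}$ lie in the right ideal $\ker\mathrm{pr}$. So (2.5) gives $\overline T_w\overline T_i=\overline T_{ws_i}$. Diagram automorphisms commute with $\mathrm{pr}$, and (1) follows by induction.

(2) Since $T_ix^-_{i,r}$ has positive weight, $\overline T_i$ kills $\mathbb I_i^-Y^-$. Conversely, if $\overline T_iy=0$, then $T_iy\in\mathbb I_iY^-$ by (2.5). The space $\mathbb I_iY^-=\mathbb I_i\cdot Y_iY^-$ is stable under $T_i^{-1}$. Hence $y=\mathrm{pr}(y)\in\mathrm{pr}(\mathbb I_i)Y^-=\mathbb I_i^-Y^-$.

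(3) We may work in the Yangian of $\mathfrak{sl}_2$. The tensor product of the two-dimensional evaluation modules with parameters $a_1,\dots,a_n$ has a highest and a lowest weight line. On them $h_i(u)$ acts by
$$\lambda_\pm(u)=\prod_k\frac{u-a_k\pm\hbar}{u-a_k},$$
respectively [CP]. The Weyl element exchanges the two lines. So $T_i(h_i(u))$ acts on the lowest one by $\lambda_+(u)=\lambda_-(u+\hbar)^{-1}$, and $T_i(b_i(u))+b_i(u+\hbar)$ kills that line.

An element of weight zero is a polynomial in the $h_{i,r}$ plus an element of $\mathbb I_i^+Y_i\mathbb I_i^-$, and the second summand kills the lowest line. It remains to see that the characters $\lambda_-$ separate polynomials in the $h_{i,r}$. This holds because the successive coefficients of $-\hbar^{-1}\log\lambda_-(u)$ are $n,\sum a_k,\sum a_k^2,\dots$, up to a unitriangular change. ∎

## 3. Quotients attached to torsion pairs

In this section we compute the homology of certain open substacks of $\Lambda$. Here $A$ may be any subtorus of $T$.

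Let $\xi$ be a linear form on $\mathbb ZI$. Let $\mathcal T_\xi$ consist of the nilpotent modules whose nonzero quotients all have $\xi>0$. Let $\mathcal F_\xi$ consist of those whose submodules all have $\xi\le0$. This is a torsion pair, and the torsion part of a module is its smallest submodule on which $\xi$ is maximal. Both conditions are open, and we use the same symbols for the corresponding substacks.

Write $\mathfrak n=\mathfrak n_\le\oplus\mathfrak n_>$, placing $\mathfrak n_{\mathbf d}$ in the first summand when $\xi(\mathbf d)\le0$. Put
$$J_\xi=\sum_{\xi(\mathbf b)>0}Y_A^-\,Y^-_{A,\mathbf b},\qquad J'_\xi=\sum_{\mathbf a\ne0,\ \xi(\mathbf a)\le0}Y^-_{A,\mathbf a}\,Y_A^-.$$

**Proposition 3.1.** *Restriction induces isomorphisms*
$$Y^-_A/J_\xi\simeq H^A(\mathcal F_\xi),\qquad Y^-_A/J'_\xi\simeq H^A(\mathcal T_\xi).$$
*These modules are free over $R_A$. The spaces $U(\mathfrak n_\le)$ and $U(\mathfrak n_>)$ map isomorphically onto their respective reductions modulo $\mathfrak m$.*

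*Proof.* We use induction on the dimension vector $\mathbf d$, the case $\mathbf d=0$ being clear. Suppose $\xi(\mathbf d)\le0$; the other case is symmetric. Then the assertions about $\mathcal T_\xi$ read $0=0$.

Stratify $\Lambda_{\mathbf d}$ by the dimension $\mathbf b$ of the torsion submodule, and put $\mathbf a=\mathbf d-\mathbf b$. Having a submodule of a given dimension is a closed condition. So ordering the strata lexicographically by $(\xi(\mathbf b),-|\mathbf b|)$ gives a filtration by closed substacks.

The torsion submodule is the only submodule of its dimension. Hence a stratum has the homology of the stack of extensions of $M''\in\mathcal F_{\xi,\mathbf a}$ by $M'\in\mathcal T_{\xi,\mathbf b}$. Since $\mathrm{Ext}^2(M'',M')=\mathrm{Hom}(M',M'')^*=0$, this is a vector bundle stack of rank $-(\mathbf a,\mathbf b)$ over $\mathcal F_{\xi,\mathbf a}\times\mathcal T_{\xi,\mathbf b}$. Pullback to it preserves our degree.

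The complement $Z$ of $\mathcal F_{\xi,\mathbf d}$ is the union of the strata with $\mathbf a,\mathbf b\neq0$. By induction and the Künneth formula, these strata have even homology. Writing ch for graded dimension, the PBW theorem then gives
$$\mathrm{ch}\,H^A(Z)=\mathrm{ch}\,Y^-_{A,\mathbf d}-\mathrm{ch}\big(R_A\otimes U(\mathfrak n_\le)_{\mathbf d}\big).$$

By PBW and Nakayama's lemma, lifts of a basis of $U(\mathfrak n_\le)$ generate $Y^-_A/J_\xi$. Moreover, the classes in $J_{\xi,\mathbf d}$ are supported on $Z$. Therefore, coefficientwise,
$$\mathrm{ch}\,H^A(Z)\le\mathrm{ch}\,J_{\xi,\mathbf d}\le\mathrm{ch}\,\mathrm{Im}\big(H^A(Z)\to Y^-_{A,\mathbf d}\big)\le\mathrm{ch}\,H^A(Z).$$
Equality holds throughout. So the lifts form a basis, and $H^A(Z)\to Y^-_{A,\mathbf d}$ is injective with image $J_{\xi,\mathbf d}$. The long exact sequence of the pair finishes the proof. ∎

## 4. Reflection functors and braid operators

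In this section we prove Theorem B. Fix $i\in I$, and display a $\Pi$-module near $i$ as
$$V_i\xrightarrow{\ \rm out\ }W\xrightarrow{\ \rm in\ }V_i,\qquad W=\bigoplus_{j\ne i}V_j^{\oplus(-a_{ij})},\qquad{\rm in}\circ{\rm out}=0.$$
Let $\Lambda^{(i)}\subset\Lambda$ be the open substack where out is injective, and ${}^{(i)}\Lambda$ the one where in is surjective. Replacing $V_i$ by $\mathrm{Coker}({\rm out})$, with the maps
$$\mathrm{Coker}({\rm out})\xrightarrow{\ {\rm out}\circ{\rm in}\ }W\longrightarrow\mathrm{Coker}({\rm out}),$$
defines a $T$-equivariant isomorphism $\rho_i\colon\Lambda^{(i)}\to{}^{(i)}\Lambda$ [BK, §2.2]. It acts by $s_i$ on dimension vectors. We regard it as an open immersion into $\Lambda$.

**Theorem 4.1.** *There is a sign $\epsilon_i(\mathbf d)$, depending only on $\mathbf d$ modulo $2$, such that*
$$\rho_i^*y=\epsilon_i(\mathbf d)\,\overline T_i(y)|_{\Lambda^{(i)}}\qquad\text{for all }y\in Y^-_{\mathbf d}.$$
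*By base change, the same holds over $R_A$.*

*Proof.* Write $\mathbf d=\mathbf c+k\alpha_i$ with $c_i=0$, and let $N=\dim W$. Then $\mathbf d'=s_i\mathbf d=\mathbf c+(N-k)\alpha_i$. We may assume $k\le N$, as otherwise both sides vanish. Put
$$U={}^{(i)}\Lambda_{\mathbf d},\qquad U'=\Lambda^{(i)}_{\mathbf d'},\qquad B=\mathbb S_{\mathbf c}.$$
The isomorphism $\rho_i^*\colon H^T(U)\to H^T(U')$ is $B$-linear. We use it to make $H^T(U')$ an $\mathbb S_{\mathbf d}$-module.

**Step 1: torsion-freeness.** Apply Proposition 3.1 with $\xi(\alpha_i)=0$ and $\xi(\alpha_j)=1$ for $j\ne i$. It gives $H^T(U)=(Y^-/\mathbb I_i^-Y^-)_{\mathbf d}$. By Lemma 2.3(2), $\overline T_i$ embeds this module in $Y^-_{\mathbf d'}\subset\mathbb S_{\mathbf d'}$.

For $j\neq i$, the derivation $D_{j,\ell}$ kills $x^\pm_{i,0}$, so it commutes with $T_i$. It also commutes with pr. The embedding is therefore $B$-linear. Hence $H^T(U)$, and with it $H^T(U')$, is torsion-free over $B$. We also obtain a $B$-linear map
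$$\beta\colon H^T(U)\to H^T(U'),\qquad y|_U\mapsto\overline T_i(y)|_{U'}.$$

**Step 2: $\beta$ is $\mathbb S_{\mathbf d}$-linear.** On $Y^-_{\mathbf d}$, the operator $\mathrm{ad}\,b_i(u)$ is multiplication by $\gamma_{\mathbf d}(u)=\sum_{j,a}\gamma_{ij}(u-z_{j,a})$. The coefficient of $u^{-r-1}$ in this series is $-2\sum_az_{i,a}^r$, plus lower power sums, plus an element of $B$. So these coefficients generate $\mathbb S_{\mathbf d}$ over $B$.

The map $x\mapsto\mathrm{pr}(x)|_{\Lambda^{(i)}}$ on $Y$ kills $\mathbb I_i^+Y$. It also kills $Y\mathbb I_i^-$, because modules in $\Lambda^{(i)}$ do not contain $S_i$. It therefore kills all commutators with $\mathbb I_i^+Y_i\mathbb I_i^-$. Since pr commutes with $\mathrm{ad}\,b_i(u)$, Lemma 2.3(3) gives
$$\beta(\gamma_{\mathbf d}(u)y)=\mathrm{pr}\big[T_ib_i(u),T_iy\big]\big|_{U'}=-\gamma_{\mathbf d'}(u+\hbar)\,\beta(y).$$

Now let $p$ and $p'$ be the monic polynomials whose roots are the Chern roots of $V_i$ on $U$ and on $U'$. Let $p_W(u)=\prod_{j\ne i,\,a}\zeta_{ij}(u-z_{j,a})$ be the corresponding polynomial for $W$. By definition,
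$$\exp\hbar\gamma_{\mathbf d}(u)=\frac{p(u-\hbar)\,p_W(u)}{p(u+\hbar)\,p_W(u-\hbar)},$$
and likewise for $\mathbf d'$ and $p'$. Identify $U'$ with $U$ by $\rho_i$. As ${\rm in}\circ{\rm out}$ has weight $\hbar$, the exact sequence defining $\rho_i$ gives $p_W(u)=p(u)p'(u+\hbar)$. Substituting,
$$\exp\hbar\gamma_{\mathbf d}(u)=\frac{p(u)\,p'(u+\hbar)}{p(u+\hbar)\,p'(u)}=\exp\big(-\hbar\gamma_{\mathbf d'}(u+\hbar)\big).$$
Thus $\gamma_{\mathbf d}(u)$ acts on the torsion-free module $H^T(U')$ as $-\gamma_{\mathbf d'}(u+\hbar)$, and $\beta$ is $\mathbb S_{\mathbf d}$-linear.

**Step 3: localization.** The group $\mathrm{GL}(V_i)$ acts freely on the representations in $U$. So $U$ is the quotient by $\prod_{j\ne i}\mathrm{GL}(V_j)$ of a variety. A point of this variety consists of $\ker({\rm in})$, the endomorphism ${\rm out}\circ{\rm in}$ of $W$, and the arrows not adjacent to $i$.

The diagonal $\mathbb C^*\subset T$ fixes the first datum and scales the others with weights $2$ and $1$. Its fixed locus is thus the Grassmannian $\mathrm{Gr}$ of $k$-dimensional quotients of $W$, on which all maps except in vanish. The homology of Gr is $\mathbb S_{\mathbf d}\cdot[\mathrm{Gr}]$. By the localization theorem, $H^T(U)/\mathbb S_{\mathbf d}[\mathrm{Gr}]$ is a torsion $B$-module.

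By Steps 1 and 2, it now suffices to compare $\beta$ and $\rho_i^*$ on $[\mathrm{Gr}]$. We have $\rho_i^*[\mathrm{Gr}]=[\mathrm{Gr}']$, where $\mathrm{Gr}'\subset U'$ is the locus on which all maps except out vanish.

**Step 4: the Grassmannian.** Write $e=x^+_{i,0}$, $f=x^-_{i,0}$ and $f^{(m)}=f^m/m!$. Let $v\in Y^-_{\mathbf c}$ be the class of the representation with all arrows zero. Put $\eta=\prod_j\eta_{ij}^{c_j}$ and $\eta'=\prod_j\eta_{ji}^{c_j}$.

By the shuffle formula and (2.4), $vf^{(k)}$ is $(\eta')^k$ times the Euler class of the space of all maps other than in. Similarly, $f^{(N-k)}v$ is $\eta^{N-k}$ times the Euler class of the space of all maps other than out. Put $v_m=(\mathrm{ad}f)^mv/m!$. Since $fY^-$ vanishes on $U$ and $Y^-f$ vanishes on $U'$, we get
$$v_k|_U=(-\eta')^k[\mathrm{Gr}],\qquad v_{N-k}|_{U'}=\eta^{N-k}[\mathrm{Gr}'].$$

The class $v$ is a polynomial in the $x^-_{j,r}$ with $j\ne i$. So $[e,v]=0$ and $[h_{i,0},v]=Nv$. The $v_m$ therefore form the standard basis of an irreducible $\mathfrak{sl}_2$-module, in which
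$$T_i(v_k)=(-1)^{N-k}v_{N-k}.$$
This proves the theorem, with $\epsilon_i(\mathbf d)=(-\eta')^k(-\eta)^{N-k}$. ∎

# Part II. The COHA of the resolution as a limit

## 5. Line bundles and translations

In this section we show that tensor product by an ample line bundle induces a truncated translation.

### 5.1. Recollection on tilting

We use two known results.

**(M)** [KV, VdB, CBH]. There is an $A$-equivariant tilting bundle $\mathcal P=\bigoplus_{i\in I}\mathcal E_i$ on $X$ with $\mathrm{End}(\mathcal P)=\Pi$. Here $\mathcal E_0=\mathcal O_X$, and the ranks of the $\mathcal E_i$ are the coordinates of $\delta$. The degree of $\mathcal E_i$ on the component $C_j$ of $C$ is $1$ if $i=j$, and $0$ otherwise. The degrees on the $C_j$ identify $\mathrm{Pic}(X)$ with the finite coweight lattice. Ample bundles correspond to strictly dominant coweights, and they are globally generated.

The equivalence $\mathrm{RHom}(\mathcal P,-)$ is linear over $\mathbb C[x,y]^G$. So it identifies complexes supported on $C$ with complexes having nilpotent finite-dimensional cohomology. Call this category $\mathcal D$. Let $\mathcal A\subset\mathcal D$ be the heart of modules and $\mathcal C\subset\mathcal D$ the heart of sheaves. The notation $\mathcal D^{[a,b]}$ refers to $\mathcal A$.

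**(S)** ([IR, BIRS]; see [SY, §2] and [BKT, §5.1]). Let $I_i\subset\Pi$ be the annihilator of $S_i$. The functor $\Sigma_i=-\otimes^{\mathbb L}_\Pi I_i$ is an equivariant derived autoequivalence. It preserves $\mathcal D$ and acts by $s_i$ on dimension vectors. For $M\in\mathcal A$, we have $\Sigma_iM\in\mathcal A$ exactly when $M\in\Lambda^{(i)}$, and on this locus $\Sigma_i$ induces $\rho_i$. For a reduced expression $w=s_{i_r}\cdots s_{i_1}$, the functor $\Sigma_w=\Sigma_{i_r}\cdots\Sigma_{i_1}$ is derived tensor product with a tilting ideal of projective dimension at most one. In particular,
$$\Sigma_w\mathcal A\subset\mathcal D^{[-1,0]},\qquad\Sigma_w^{-1}\mathcal A\subset\mathcal D^{[0,1]}.\tag{5.1}$$

Both $\mathcal A$ and $\mathcal C$ define open substacks of the derived stack of properly supported complexes on $X$ [TV], completed along the complexes supported on $C$. For $\mathcal C$, see [DPSSV1, Theorem B]. For either heart, the Hall product is $p_*q^!$ on the open substack of triangles with all terms in that heart. Open substacks are determined by their $\mathbb C$-points. In particular, an equivariant autoequivalence given by a complex of bimodules, if it preserves $\mathcal A$, induces an automorphism of $H^A(\Lambda)$ for the untwisted product.

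The next lemma describes tilts numerically, in the spirit of [BKT, §5] and [SSS].

**Lemma 5.1.** *Let $\mathcal B\subset\mathcal D^{[0,1]}$ be the heart of a bounded t-structure. Let $\xi$ be a linear form that is nonpositive on $\mathcal B$ and negative on the nonzero objects of $\mathcal B\cap\mathcal A[-1]$. Then $\mathcal A\cap\mathcal B=\mathcal F_\xi$, and $(\mathcal F_\xi,\mathcal T_\xi[-1])$ is a torsion pair in $\mathcal B$. In particular, $\xi$ determines $\mathcal B$.*

*Proof.* By the correspondence between tilts and torsion pairs [Po, Lemma 1.1.2], $(\mathcal A\cap\mathcal B[1],\mathcal A\cap\mathcal B)$ is a torsion pair in $\mathcal A$, and $\mathcal B$ is its tilt. The first class is closed under quotients and the second under submodules. So they lie in $\mathcal T_\xi$ and $\mathcal F_\xi$ respectively, and the two torsion pairs coincide. ∎

### 5.2. Tensor product by an ample bundle

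Fix an ample line bundle $L$, and put $\theta(E)=-L\cdot\mathrm{ch}_1(E)$ for $E\in\mathcal D$. By (M) and Riemann–Roch, $\chi(E)=d_0$, and the linear form $\theta$ satisfies $\theta(\delta)=0$ and $\theta(\alpha_j)=L\cdot C_j$ for $j\ne0$. Tensor product by $L$ acts on dimension vectors by the translation
$$t_\theta(\mathbf d)=\mathbf d-\theta(\mathbf d)\delta.$$

Since $H^2(X,-)=0$, we have $\mathcal C\subset\mathcal D^{[0,1]}$. Zero-dimensional sheaves lie in $\mathcal A$, so Lemma 5.1 applies to $\mathcal C$ and $\theta$. It gives
$$\mathfrak U:=\{E\in\mathcal C\mid H^1(\mathcal P^\vee\otimes E)=0\}=\mathcal A\cap\mathcal C=\mathcal F_\theta.$$
By Proposition 3.1,
$$H^A(\mathfrak U)=\mathbb M:=Y^-_A/J_\theta.$$
The class $\mathfrak U$ is closed under quotients of sheaves, and $L$ is globally generated. So $E\mapsto E\otimes L$ is an open immersion $m_L\colon\mathfrak U\to\mathfrak U$.

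**Proposition 5.2.** *There are an $A$-linearization of $L$ and a sign $\epsilon(\mathbf d)$, depending only on $\mathbf d$ modulo $2$, such that*
$$m_L^*(y|_{\mathfrak U})=\epsilon(\mathbf d)\,\overline T_{t_{-\theta}}(y)|_{\mathfrak U}\qquad\text{for all }y\in Y^-_{A,\mathbf d}.$$

*Proof.* Choose any linearization. Write $t_\theta=\pi w$, with $\pi$ of length zero and $w=s_{i_r}\cdots s_{i_1}$ reduced.

Every object of $\mathcal A$ is an extension of an object of $\mathfrak U$ by an object of $\mathcal C[1]$. Hence $\mathcal A\otimes L\subset\mathcal D^{[-1,0]}$, or equivalently $\mathcal A\otimes L^{-1}\subset\mathcal D^{[0,1]}$. Lemma 5.1 now applies to both $\mathcal A\otimes L^{-1}$ and $\Sigma_w^{-1}\mathcal A$, with the same form
$$\xi(\mathbf d)=-|t_\theta\mathbf d|=-|w\mathbf d|.$$
These hearts are therefore equal. In other words, $\Psi=(-\otimes L)\circ\Sigma_w^{-1}$ preserves $\mathcal A$.

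We compute $\Psi^*$ on generators. Equivariantly, $\Psi(S_j)=S_{\pi j}\otimes\chi_j$ for some characters $\chi_j$ of $A$. Since $\pi$ preserves the weights of the arrows, $\mathrm{Ext}^1(S_j,S_k)$ is isomorphic to its own twist by $\chi_j/\chi_k$. So $\chi_j=\chi_k$ for adjacent vertices, and we can change the linearization to make all $\chi_j$ trivial.

Then $\Psi^*$ sends $x^-_{\pi j,r}$ to $x^-_{j,r}$ and respects the untwisted product. The form $\omega'=\omega+\pi^*\omega$ is alternating modulo $2$. Evaluating on monomials, we find
$$\Psi^*=(-1)^{\sum_{j<k}\omega'(\alpha_j,\alpha_k)d_jd_k}\,\pi^{-1}\qquad\text{on }Y^-_{A,\pi\mathbf d}.$$

Let $E\in\mathfrak U$. Then $E\otimes L\in\mathcal A$, so $\Sigma_wE\in\mathcal A$. By (5.1), each intermediate object
$$\Sigma_{i_k}\cdots\Sigma_{i_1}E=(\Sigma_{i_r}\cdots\Sigma_{i_{k+1}})^{-1}\Sigma_wE$$
lies in $\mathcal D^{[-1,0]}\cap\mathcal D^{[0,1]}=\mathcal A$. Thus $m_L=\Psi\rho_{i_r}\cdots\rho_{i_1}$. Theorem 4.1 gives
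$$m_L^*(y|_{\mathfrak U})=\pm\,\overline T_{i_1}\cdots\overline T_{i_r}\pi^{-1}(y)|_{\mathfrak U},$$
with a sign of the required kind. We conclude by Lemma 2.3(1). ∎

Put $\mathcal L=L^4$, $\tau=T_{t_{-4\theta}}$ and $\bar\tau=\overline T_{t_{-4\theta}}$. As in [DPSSV], the fourth power removes the sign.

**Corollary 5.3.** *The operator $\bar\tau$ preserves $J_\theta$ and induces $m_{\mathcal L}^*$ on $\mathbb M$.*

*Proof.* The lengths of the powers of a translation add, so $\bar\tau=(\overline T_{t_{-\theta}})^4$. As $t_\theta^2$ is the identity modulo $2$, the four signs cancel in pairs. ∎

## 6. The limit of affine Yangians

In this section we define $\mathbb Y^+_\infty$ and identify it with $\mathbf{HA}^A_{X,C}$. All limits are taken separately in each weight and degree, and carry the limit topology.

**Definition 6.1** ([DPSSV]). An element of $\mathbb Y^+_\infty$ of class $\mathbf d\in\mathbb ZI$ is a sequence $(y_n)_{n\ge0}$ with
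$$y_n\in\mathbb M_{t_{4n\theta}\mathbf d},\qquad\bar\tau(y_{n+1})=y_n.$$
The product is given by
$$(xy)_m=\bar\tau^{\,n-m}(\tilde x_n\tilde y_n)\qquad(n\gg m),\tag{6.1}$$
where $\tilde x_n,\tilde y_n\in Y_A^-$ are any homogeneous lifts of $x_n,y_n$.

Applying $\tau^n$ to the $n$th term gives the form $\varprojlim\tau^n(Y_A^-)/\tau^n(J_\theta)$ in which the definition is first stated in [DPSSV]. We must show that (6.1) is well defined.

Put $\mathcal A_n=\mathcal A\otimes\mathcal L^{-n}$ and $\mathfrak U_n=\mathfrak U\otimes\mathcal L^{-n}=\mathcal A_n\cap\mathcal C$.

**Lemma 6.2.** *Let $E'\to E\to E''$ be a triangle in $\mathcal D$ with $E\in\mathfrak U_m$. Suppose $n\ge m$ and $n-m>\chi(E''\otimes\mathcal L^m)$. Then $E',E''\in\mathcal A_n$ if and only if $E',E''\in\mathcal C$.*

*Proof.* After twisting, we may assume $m=0$. We use two facts.

- Every quotient sheaf of $E$ lies in $\mathcal A$, so it has $\chi\ge0$.
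- A nonzero sheaf $K$ with $K[1]\in\mathcal A_n$ has $\chi(K)\le-n$. Indeed, $K$ is one-dimensional, so $0\ge\chi(K\otimes\mathcal L^n)\ge\chi(K)+n$.

Suppose $E',E''\in\mathcal A_n$. Their cohomology sheaves lie in degrees $-1$ and $0$. The long exact sequence shows that $E'$ is a sheaf and that $\mathcal H^0(E'')$ is a quotient of $E$. If $K=\mathcal H^{-1}(E'')$ were nonzero, we would get $\chi(E'')=\chi(\mathcal H^0E'')-\chi(K)\ge n$. So $E''$ is a sheaf.

Suppose $E',E''\in\mathcal C$. Then $E''\in\mathfrak U\subset\mathcal A_n$. By Lemma 5.1, $E'$ has a subsheaf $E_1\in\mathcal A_n$ whose quotient $K$ satisfies $K[1]\in\mathcal A_n$. If $K$ were nonzero, we would get $\chi(E/E_1)=\chi(E'')+\chi(K)<0$. So $E'\in\mathcal A_n$. ∎

**Theorem 6.3.** *Formula (6.1) defines a continuous associative product on $\mathbb Y^+_\infty$. Restriction to the $\mathfrak U_n$ gives an isomorphism of graded topological algebras $\mathbf{HA}^A_{X,C}\simeq\mathbb Y^+_\infty$.*

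*Proof.* The open substacks $\mathfrak U_n$ increase, and they exhaust the stack of sheaves by Serre vanishing. In each class they are quasi-compact, being isomorphic to open substacks of some $\Lambda_{\mathbf d}$. So $\mathbf{HA}^A_{X,C}=\varprojlim H^A(\mathfrak U_n)$, by the definition of the left side.

Tensor product by $\mathcal L^n$ identifies $\mathfrak U_n$ with $\mathfrak U$. Under these identifications, the inclusion $\mathfrak U_n\subset\mathfrak U_{n+1}$ becomes $m_{\mathcal L}$. By Corollary 5.3, the limit is $\mathbb Y^+_\infty$ as a graded topological module.

The same functor identifies the Hall algebra of $\mathcal A_n$ with $Y^-_A$, because translations preserve $\omega$. Fix $m$ and the classes of $x$ and $y$, and take $n$ as in Lemma 6.2. Over $\mathfrak U_m$, the stacks of short exact sequences of these classes in $\mathcal C$ and in $\mathcal A_n$ are the same open substack $\mathfrak E$ of the stack of triangles. Its outer terms lie in $\mathfrak U_n$. By open base change, the restrictions to $\mathfrak U_m$ of both Hall products are computed by the single correspondence
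$$\mathfrak U_n\times\mathfrak U_n\xleftarrow{\ q\ }\mathfrak E\xrightarrow{\ p\ }\mathfrak U_m.$$

So the right side of (6.1) is the $m$th component of the Hall product of $x$ and $y$. It is therefore independent of all choices, and the product is associative. It is continuous because $(xy)_m$ depends only on $x_n$ and $y_n$. ∎

**Remark 6.4.** Let $L'$ be any ample bundle, with coweight $\theta'$, linearized as in Proposition 5.2. By that proposition, pullback along $-\otimes L'$ acts on $\mathbb Y^+_\infty$ by
$$(y_n)\mapsto(\pm\overline T_{t_{-\theta'}}y_n),$$
with a sign depending only on the class modulo $2$. Ample bundles generate $\mathrm{Pic}(X)$, so up to these signs $\mathrm{Pic}(X)$ acts through the translations of the extended braid group. Likewise, the tautological class $\ell!\,\mathrm{ch}_\ell\,\mathrm{RHom}(\mathcal E_j\otimes\mathcal L^{-n},-)$ acts on the component $y_n$ by the derivation $D_{j,\ell}$.

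## 7. The classical limit

In this section we complete the proof of Theorem A. Put $U^+=U(\mathfrak g^+_{\rm ell})$ and
$$\mathfrak r_n=\bigoplus_{\alpha>0}(\mathfrak g_{\rm f})_\alpha\otimes s^{4n\theta(\alpha)}\mathbb Q[s,t],\qquad\widehat U(\mathfrak g^+_{\rm ell})=\varprojlim_nU^+/\mathfrak r_nU^+.$$
The $\mathfrak r_n$ are cofinal with the subalgebras $s^n\mathfrak n_+[s,t]$, and with the slope filtration that defines the completion in [DPSSV].

**Theorem 7.1.** *For trivial $A$, we have $\mathbb Y^+_\infty=\widehat U(\mathfrak g^+_{\rm ell})$, and the product is the continuous extension of that of $U^+$. For every $A$, the algebra $\mathbb Y^+_\infty$ is free over $R_A$, and*
$$\mathbb Y^+_\infty/\mathfrak m\mathbb Y^+_\infty\simeq\widehat U(\mathfrak g^+_{\rm ell}),\qquad\mathrm{gr}\,\mathbb Y^+_\infty\simeq R_A\otimes\widehat U(\mathfrak g^+_{\rm ell}).$$
*Here the $k$th step of the filtration is the $R_A$-span of the elements of degree at most $k$, as for the standard filtration of the Yangian.*

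*Proof.* Let $A$ be trivial, so that $Y_A=U(\mathfrak g_{\rm ell})$. For $\xi=\theta$ we have
$$\mathfrak n_\le=s^{-1}(\mathfrak n_+\oplus\mathfrak h)[s^{-1},t]\oplus K_-,\qquad\mathfrak g^+_{\rm ell}=\mathfrak r_0\oplus\mathfrak n_\le.$$
So $U^+=\mathfrak r_0U^+\oplus U(\mathfrak n_\le)$. The weights of $\mathfrak r_0$ are positive, so pr restricts to the projection onto the second summand. By Proposition 3.1, that summand is $\mathbb M$.

The automorphism $\tau$ of $\mathfrak g_{\rm ell}$ sends weight $\beta$ to $\beta+4\theta(\beta)\delta$. It therefore preserves $\mathfrak g^+_{\rm ell}$, and $\tau^n\mathfrak r_0=\mathfrak r_n$. Hence the maps $u\mapsto\mathrm{pr}(\tau^{-n}u)$ induce isomorphisms $U^+/\mathfrak r_nU^+\simeq\mathbb M$. They are compatible with $\bar\tau$, since $\tau\mathfrak r_0\subset\mathfrak r_0$. This identifies the two limits.

For $u\in U^+$ and large $n$, the element $\tau^{-n}u$ lies in $U(\mathfrak n_\le)$ and can serve as the lift in (6.1). So $U^+$ is a dense subalgebra of $\mathbb Y^+_\infty$, which proves the first assertion.

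For general $A$, the module $\mathbb M$ is free, and $\bar\tau$ is surjective modulo $\mathfrak m$ by the above. So the transition maps are split surjections of graded free modules. Choosing splittings, we identify the inverse system with $R_A$ tensored with its reduction. Only finitely many degrees of $R_A$ contribute to a given degree, so this identification passes to the limit. Thus $\mathbb Y^+_\infty$ is free, with reduction $\widehat U(\mathfrak g^+_{\rm ell})$, and reduction respects (6.1).

Finally, an element of degree $k$ in $\mathfrak m\mathbb Y^+_\infty$ lies in step $k-1$ of the filtration. So the associated graded algebra is $R_A$ tensored with the reduction. ∎

Theorems 6.3 and 7.1 together prove Theorem A.

## References

- [BK] P. Baumann, J. Kamnitzer, *Preprojective algebras and MV polytopes*, Represent. Theory 16 (2012).
- [BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014).
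- [BT] M. Bershtein, A. Tsymbaliuk, *Homomorphisms between different quantum toroidal and affine Yangian algebras*, J. Pure Appl. Algebra 223 (2019).
- [BIRS] A. Buan, O. Iyama, I. Reiten, J. Scott, *Cluster structures for 2-Calabi–Yau categories and unipotent groups*, Compos. Math. 145 (2009).
- [CP] V. Chari, A. Pressley, *Yangians and R-matrices*, Enseign. Math. 36 (1990).
- [CBH] W. Crawley-Boevey, M. Holland, *Noncommutative deformations of Kleinian singularities*, Duke Math. J. 92 (1998).
- [DHS] B. Davison, L. Hennecart, S. Schlegel Mejia, *BPS Lie algebras for totally negative 2-Calabi–Yau categories and nonabelian Hodge theory for stacks*, arXiv:2212.07668.
- [DPSSV] D.-E. Diaconescu, M. Porta, F. Sala, O. Schiffmann, E. Vasserot, *Cohomological Hall algebras of one-dimensional sheaves on surfaces and Yangians*, arXiv:2603.03386.
- [DPSSV1] D.-E. Diaconescu, M. Porta, F. Sala, O. Schiffmann, E. Vasserot, *Nilpotent cohomological Hall algebras of surfaces*, arXiv:2502.19445.
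- [FWW] N. Friesen, A. Weekes, C. Wendlandt, *Braid group actions, Baxter polynomials, and affine quantum groups*, arXiv:2401.06402.
- [Gr] I. Grojnowski, *Instantons and affine algebras I*, Math. Res. Lett. 3 (1996).
- [Gu] N. Guay, *Affine Yangians and deformed double current algebras in type A*, Adv. Math. 211 (2007).
- [GNW] N. Guay, H. Nakajima, C. Wendlandt, *Coproduct for Yangians of affine Kac–Moody algebras*, Adv. Math. 338 (2018).
- [GRW] N. Guay, V. Regelskis, C. Wendlandt, *Vertex representations for Yangians of Kac–Moody algebras*, J. Éc. polytech. Math. 6 (2019).
- [IR] O. Iyama, I. Reiten, *Fomin–Zelevinsky mutation and tilting modules over Calabi–Yau algebras*, Amer. J. Math. 130 (2008).
- [Ji] S. Jindal, *CoHA of cyclic quivers and an integral form of affine Yangians*, arXiv:2408.02618.
- [KV] M. Kapranov, E. Vasserot, *Kleinian singularities, derived categories and Hall algebras*, Math. Ann. 316 (2000).
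- [Ka] C. Kassel, *Kähler differentials and coverings of complex simple Lie algebras extended over a commutative algebra*, J. Pure Appl. Algebra 34 (1984).
- [Ko] R. Kodera, *Braid group action on affine Yangian*, SIGMA 15 (2019).
- [Ma] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford, 1995.
- [MMSV] A. Mellit, A. Minets, O. Schiffmann, E. Vasserot, *Coherent sheaves on surfaces, COHAs and deformed $W_{1+\infty}$-algebras*, arXiv:2311.13415.
- [MRY] R. Moody, S. Eswara Rao, T. Yokonuma, *Toroidal Lie algebras and vertex representations*, Geom. Dedicata 35 (1990).
- [Na] H. Nakajima, *Heisenberg algebra and Hilbert schemes of points on projective surfaces*, Ann. of Math. 145 (1997).
- [Po] A. Polishchuk, *Constant families of t-structures on derived categories of coherent sheaves*, Mosc. Math. J. 7 (2007).
- [SSS] F. Sala, O. Schiffmann, P. Shimpi, *Kleinian orbifolds, cohomological Hall algebras, and Yangians*, arXiv:2511.08576.
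- [SV1] O. Schiffmann, E. Vasserot, *On cohomological Hall algebras of quivers: generators*, J. Reine Angew. Math. 760 (2020).
- [SV2] O. Schiffmann, E. Vasserot, *Cohomological Hall algebras of quivers and Yangians*, arXiv:2312.15803.
- [SY] Y. Sekiya, K. Yamaura, *Tilting theoretical approach to moduli spaces over preprojective algebras*, Algebr. Represent. Theory 16 (2013).
- [TV] B. Toën, M. Vaquié, *Moduli of objects in dg-categories*, Ann. Sci. ÉNS 40 (2007).
- [VdB] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. 122 (2004).
- [YZ1] Y. Yang, G. Zhao, *The cohomological Hall algebra of a preprojective algebra*, Proc. Lond. Math. Soc. 116 (2018).
- [YZ2] Y. Yang, G. Zhao, *The PBW theorem for the affine Yangians*, arXiv:1804.04375.
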